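\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ft}{\mathfrak t}
\newcommand{\eps}{\varepsilon}

\title{Real interior transmission eigenvalues:\\
optimal lower bounds and a Weyl law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_T(\lambda)$ count the positive interior transmission eigenvalues of a
medium in $\R^d$, $d\ge2$, and let $\gamma$ be the difference of the Riemannian
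volumes of the background and the medium. Lakshtanov and Vainberg proved
$N_T(\lambda)\ge c_d|\gamma|\lambda^{d/2}-O(\lambda^{d/2-\delta})$ for smooth
scalar coefficients, with $\delta=1/(d+1)$ or $1/(2d)$. We obtain the optimal
value $\delta=1/2$, also for matrix coefficients, and extend the leading term to
measurable coefficients on Lipschitz domains. In the critical case $\gamma=0$ we
prove $N_T(\lambda)\ge c\lambda^{(d-1)/2}$ for smooth media. For radially
monotone contrasts on star-shaped domains, including every constant index
$n\neq1$, we prove the Weyl law $N_T(\lambda)\sim c_d|\gamma|\lambda^{d/2}$. For
a large class of smooth media this also gives a Weyl law for the non-real
eigenvalues.
\end{abstract}

\section{Introduction}

\subsection{Setting}

Let $d\ge2$ and let $\Omega\subset\R^d$ be a bounded connected Lipschitz domain
with boundary $\Gamma$ and outer normal $\nu$. The obstacle $\cV\subset\Omega$ is
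empty or is the closure of a Lipschitz open set. The real symmetric matrix $A(x)$
and the real function $n(x)$ are measurable, and bounded above and below by
positive constants. We call the medium \emph{smooth} if $\Gamma$ and
$\partial\cV$ are $C^\infty$ and $A,n$ are $C^\infty$ up to the boundary. A
number $\lambda$ is an \emph{interior transmission eigenvalue} (ITE) if there is
a nonzero pair $(u_1,u_2)$ with
\[
\begin{gathered}
\Delta u_1+\lambda u_1=0\ \text{ in }\Omega,\qquad
\dv A\nabla u_2+\lambda nu_2=0\ \text{ in }\Omega\setminus\cV,\\
u_1=u_2,\quad \partial_\nu u_1=\nu\cdot A\nabla u_2\ \text{ on }\Gamma,\qquad
u_2=0\ \text{ on }\partial\cV .
\end{gathered}
\]
Let $N_T(\lambda)$ be the number of ITEs in $(0,\lambda]$, counted with geometric
multiplicity. For real $\lambda$ we work with real-valued functions.

Put $(\Omega_1,A_1,n_1)=(\Omega,I,1)$ and
$(\Omega_2,A_2,n_2)=(\Omega\setminus\cV,A,n)$, and
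\[
a_j(u,v)=\int_{\Omega_j}A_j\nabla u\cdot\nabla v,\qquad
(u,v)_j=\int_{\Omega_j}n_juv,\qquad q_j=a_j-\lambda(\cdot,\cdot)_j .
\]
Let $\cH_1=H^1(\Omega)$ and $\cH_2=\{v\in H^1(\Omega_2):v|_{\partial\cV}=0\}$.
For a symmetric form $q$ we write $q[u]=q(u,u)$. A bounded symmetric form on a
Hilbert space is \emph{essentially positive} if it is the sum of a coercive form
and a compact form. It is then coercive on a closed subspace of finite
codimension.

Throughout, one of the following two hypotheses holds with a sign $\sigma=\pm1$.

\begin{itemize}
\item[(E)] \emph{Elliptic case.} For $f\in H^{1/2}(\Gamma)$ let $P_jf\in\cH_j$
minimize $a_j$ among functions with trace $f$ on $\Gamma$, and put
$b[f]=a_1[P_1f]-a_2[P_2f]$. The hypothesis is that $\sigma b$ is essentially
positive. Eigenpairs are pairs in $\cH_1\times\cH_2$ with equal traces on
$\Gamma$ such that $q_1(u_1,y_1)=q_2(u_2,y_2)$ for all such pairs $(y_1,y_2)$.
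\item[(I)] \emph{Isotropic case.} $A=I$, $\cV=\emptyset$, and
$\sigma(n-1)\ge c>0$ near $\Gamma$. Eigenpairs are distributional solutions
$u_j\in L^2(\Omega)$ with $u_1-u_2\in H^2_0(\Omega)$. Obstacles are added to this
case in Section~\ref{s:obst}.
\end{itemize}

For a smooth medium, $b$ is the form of a pseudodifferential operator on $\Gamma$
with principal symbol $|\xi|-p_A$, where
\begin{equation}\label{symbol}
p_A(x,\xi)^2=(A\nu\cdot\nu)(A\xi\cdot\xi)-(A\nu\cdot\xi)^2,\qquad \xi\perp\nu;
\end{equation}
see \cite{LV12}. Then (E) says that $\sigma(|\xi|-p_A)>0$ for $\xi\ne0$, which is
the ellipticity hypothesis of \cite{LV12}.

For measurable coefficients, (E) holds whenever $\sigma(I-A)\ge cI$ near
$\Gamma$. Indeed, let $\sigma=1$ and let $0\le\chi\le1$ be a cutoff supported in
that neighbourhood, with $\chi=1$ near $\Gamma$. Then
\[
a_2[P_2f]\le a_2[\chi P_1f]\le(1-c/2)\,a_1[P_1f]+C\|P_1f\|_{L^2}^2 .
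\]
For $\sigma=-1$, exchange the two media.

Let $L_j=-n_j^{-1}\dv A_j\nabla$ be the Dirichlet operator in
$L^2(\Omega_j,n_jdx)$, and let $N_j(\lambda)$ count its eigenvalues
$\le\lambda$. With $\omega_d$ the volume of the unit ball, set
\[
V_j=\int_{\Omega_j}\frac{n_j^{d/2}}{\sqrt{\det A_j}}\,dx,\qquad
\gamma=V_1-V_2,\qquad c_d=\frac{\omega_d}{(2\pi)^d}.
\]
We use Weyl's law in the following two forms, from \cite{BS} and
\cite[Th.~1.2.1]{SV}:
\begin{equation}\label{weyl}
N_j(\lambda)-c_dV_j\lambda^{d/2}=
\begin{cases}o(\lambda^{d/2})&\text{in general},\\
O(\lambda^{(d-1)/2})&\text{for smooth media}.\end{cases}
\end{equation}

\subsection{Best previous results}

\begin{enumerate}
\item For smooth media, Lakshtanov and Vainberg proved
$N_T\ge\sigma(N_1-N_2)-C$, in case (E) in \cite{LV12} and in the isotropic case
in \cite{LV13}. This gives a Weyl lower bound when $\sigma\gamma>0$.

\item In \cite{LV14} they treated both signs of $\gamma\neq0$, for smooth media
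with scalar $A$:
\begin{equation}\label{old}
N_T(\lambda)\ge c_d|\gamma|\lambda^{d/2}-O(\lambda^{d/2-\delta}),
\end{equation}
with $\delta=1/(d+1)$ in case (E) and $\delta=1/(2d)$ in the isotropic case.
Their Weyl law for a signed count of isotropic ITEs \cite{LV15} also has
$\delta=1/(2d)$.

\item For measurable coefficients, there are infinitely many positive ITEs under
sign conditions on the contrasts in all of $\Omega$ \cite{CGH,CK}. For $A=I$ and
$n>1$, Serov and Sylvester \cite{SS} proved $N_T\ge c\lambda^{d/2}$ with some
$c>0$. The survey of Cakoni and Vogelius \cite[\S2.2]{CV} reports a recent
theorem that (I) alone gives infinitely many positive ITEs. It is stated there
without a rate.

\item Pham and Stefanov \cite{PS} proved $N_T\sim c_d|\gamma|\lambda^{d/2}$ for a
ball with $A=I$ and constant $n$. I know of no asymptotic formula for $N_T$
beyond explicitly solvable cases. In contrast, the Weyl law for all complex ITEs
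together is known for general smooth domains; see \cite{PV} and its references.
\end{enumerate}

\subsection{New results}

\begin{theorem}\label{T1}
Under (E) or (I),
\[
N_T(\lambda)\ge c_d|\gamma|\lambda^{d/2}-o(\lambda^{d/2}).
\]
If the medium is smooth, then
\[
N_T(\lambda)\ge c_d|\gamma|\lambda^{d/2}-O(\lambda^{(d-1)/2}).
\]
\end{theorem}

The first statement removes the smoothness assumptions from the leading term of
\eqref{old}. The second raises $\delta$ to $1/2$. Both allow matrix coefficients
and either sign of $\gamma$.

\begin{theorem}\label{T2}
Let the medium be smooth and satisfy (E) or (I). If $\cV\ne\emptyset$, assume
$\sigma=1$. Then, for every value of $\gamma$ including $\gamma=0$, there is
$c>0$ such that
\[
N_T(\lambda)\ge c\lambda^{(d-1)/2}\qquad\text{for all large }\lambda .
\]
\end{theorem}

In particular, without an obstacle, ellipticity at the boundary alone forces
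infinitely many positive ITEs. In case (I), the new part of Theorem~\ref{T2} is
the rate.

Call the medium \emph{monotone} if $\cV=\emptyset$, $0\in\Omega$,
$s\Omega\subset\Omega$ for $0<s<1$, and the contrasts $M=\sigma(I-A)$ and
$m=\sigma(n-1)$ have the following two properties.
\begin{itemize}
\item Either $M\ge cI$, $m\ge0$ and $m\not\equiv0$; or $M=0$ and $m\ge c$. Here
$c>0$.
\item $M(sx)\ge M(x)$ and $m(sx)\ge m(x)$ for each $s\in(0,1)$ and a.e.\
$x\in\Omega$.
\end{itemize}
No symmetry is required. An example is $A=I$ with any constant $n\ne1$ on any
star-shaped Lipschitz domain.

\begin{theorem}\label{T3}
For a monotone medium, $N_T(\lambda)\le|N_1(\lambda)-N_2(\lambda)|$ for all
$\lambda>0$, and
\[
N_T(\lambda)=c_d|\gamma|\lambda^{d/2}+o(\lambda^{d/2}).
\]
If the medium is also smooth, the remainder is $O(\lambda^{(d-1)/2})$, and
\[
\liminf_{\lambda\to\infty}\lambda^{-(d-1)/2}
\bigl(N_T(\lambda)-c_d|\gamma|\lambda^{d/2}\bigr)<0 .
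\]
\end{theorem}

Thus neither the constant $c_d|\gamma|$ nor the remainder
$O(\lambda^{(d-1)/2})$ in Theorem~\ref{T1} can be improved in general.
Theorem~\ref{T3} needs some hypothesis: for constants $A=aI$ and $n=a\neq1$ we
have $\gamma=0$, yet all Dirichlet and Neumann eigenvalues are ITEs \cite{LV15}.

\begin{corollary}\label{C4}
Let the medium be smooth and monotone, with $A=I$ and $x\cdot\nu>0$ on $\Gamma$.
If $n$ is constant, assume that it is not one of the countably many quotients of
two eigenvalues of $L_1$. Then all positive ITEs are semisimple. The number of
non-real ITEs of modulus at most $\lambda$, with algebraic multiplicity, is
\[
2c_d\min(V_1,V_2)\,\lambda^{d/2}+O_\eps(\lambda^{d/2-1/4+\eps})
\qquad\text{for every }\eps>0 .
\]
\end{corollary}

I do not claim that the exponent in Theorem~\ref{T2} is optimal. Contrasts that
degenerate at $\Gamma$, and different signs $\sigma$ on different components of
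$\Gamma$, are not treated.

\paragraph{Method and credit.}
Section~\ref{s:index} gives a variational version of the index argument of
\cite{LV12}, which goes back to Friedlander \cite{F}. Section~\ref{s:upper}
bounds the boundary index by imposing linear conditions, as in \cite{LV14}, but
with far fewer conditions. In the smooth case it uses the elliptic zone, whose
role in counting complex ITEs appears in \cite{PV}. Section~\ref{s:second}
compares Robin problems whose coefficient depends on the heat time, and shows
that the second term has a definite sign. Section~\ref{s:mono} combines forms of
the type used in \cite{PSy,CGH,CK} with a dilation argument in the spirit of
Smale's index theorem \cite{Sm}.

\section{The index formula}\label{s:index}

Let $\ind q$ be the largest dimension of a subspace on which $q$ is negative
definite. We have $\ind(q+q')\le\ind q+\ind q'$. If $q$ is essentially positive
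and $q'$ is sufficiently close to it in norm, then
\begin{equation}\label{semi}
\ind q\le\ind q'\le\ind q+\dim\ker q .
\end{equation}

In case (E), let $X=H^{1/2}(\Gamma)$, with $P_j$ and $b$ as above. In case (I),
let $X$ be the closed subspace of harmonic functions in $L^2(\Omega)$, and put
$P_1f=P_2f=f$ and $b=0$.

In both cases the eigenpairs are exactly the pairs $u_j=P_jf+w_j$, with $f\in X$
and $w_j$ in the domain of $L_j$, such that
\begin{equation}\label{pair}
L_jw_j=\lambda u_j,\qquad
b(f,g)=\lambda(u_1,P_1g)_1-\lambda(u_2,P_2g)_2\quad\text{for all }g\in X.
\end{equation}
The triple $(f,w_1,w_2)$ is determined by the pair.

In case (E), this follows by writing test functions as $y_j=P_jg+z_j$ with
$z_j\in H^1_0(\Omega_j)$, and using $a_j(P_jg,z_j)=0$. In case (I), note that
$X^\perp=\Delta H^2_0(\Omega)$. So the second condition in \eqref{pair} says that
$\Delta(w_1-w_2)\in\Delta H_0^2$, that is, $w_1-w_2\in H^2_0$. Conversely, given
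an eigenpair, put $w_j=\lambda L_j^{-1}u_j$. Then $w_1-w_2=u_1-u_2$, and
$f=u_1-w_1=u_2-w_2$ is harmonic.

For $\lambda$ outside the spectra of $L_1$ and $L_2$, put
$R_j=(L_j-\lambda)^{-1}$ and
\begin{equation}\label{B}
\begin{aligned}
u_j(f)&=P_jf+\lambda R_jP_jf,\\
B_\lambda[f]&=b[f]-\lambda(u_1(f),P_1f)_1+\lambda(u_2(f),P_2f)_2 .
\end{aligned}
\end{equation}
In case (I) we embed $H^{1/2}(\Gamma)$ in $X$ by harmonic extension. In both
cases $B_\lambda=F_1-F_2$ on $H^{1/2}(\Gamma)$, where
$F_j[f]=q_j[u_j(f)]=q_j(u_j(f),P_jf)$ is the Dirichlet-to-Neumann form.

Put $D=b$ in case (E), and $D[f]=\|P_2f\|_2^2-\|P_1f\|_1^2$ in case (I). Here
$\|\cdot\|_j$ is the norm of $(\cdot,\cdot)_j$. The form $\sigma D$ is
essentially positive. In case (I) this holds because restriction of $L^2$
harmonic functions to a compact subset of $\Omega$ is compact. Moreover,
$B_\lambda-D$ is compact in case (E), and $B_\lambda-\lambda D$ is compact in
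case (I). So for $\lambda>0$ outside the two spectra we may define the finite
numbers
\begin{equation}\label{J}
n^-(\lambda)=\ind(\sigma B_\lambda),\qquad
J(\lambda)=\sigma\bigl(N_1(\lambda)-N_2(\lambda)\bigr)+n^-(\lambda).
\end{equation}
Call such a $\lambda$ \emph{regular} if it is not an ITE.

\begin{lemma}\label{Lindex}
Either every $\lambda>0$ is an ITE, or $N_T(\lambda)<\infty$ for all $\lambda$.
In the second case, for regular $\lambda'<\lambda$,
\[
|J(\lambda)-J(\lambda')|\le N_T(\lambda)-N_T(\lambda').
\]
\end{lemma}

\begin{proof}
Fix $\Lambda>0$. Let $\Pi_j$ be the spectral projection of $L_j$ on
$[0,\Lambda]$, and put $\epsilon_1=1$, $\epsilon_2=-1$. For $0<\lambda<\Lambda$
define a form on $X\oplus\ran\Pi_1\oplus\ran\Pi_2$ by
\begin{align*}
G_\lambda[f,z_1,z_2]=b[f]+\sum_j\epsilon_j\Bigl\{&-\lambda\|P_jf\|_j^2
-\lambda^2\bigl(R_j(1-\Pi_j)P_jf,P_jf\bigr)_j\\
&-2\lambda(P_jf,z_j)_j+\bigl((L_j-\lambda)z_j,z_j\bigr)_j\Bigr\}.
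\end{align*}
This family is analytic on all of $(0,\Lambda)$, and $\sigma G_\lambda$ is
essentially positive. With $w_j=z_j+\lambda R_j(1-\Pi_j)P_jf$, the equations for
its kernel are exactly \eqref{pair}. Thus $\dim\ker G_\lambda$ is the
multiplicity of $\lambda$ as an ITE.

If some $\lambda>0$ is not an ITE, the analytic Fredholm theorem shows that ITEs
do not accumulate in $(0,\infty)$. They do not accumulate at $0$ either. Indeed,
$B_\lambda$ in case (E), and $\lambda^{-1}B_\lambda$ in case (I), is analytic and
Fredholm near $0$.

For regular $\lambda$, put $z_j'=z_j-\lambda R_j\Pi_jP_jf$. Completing the square
gives
\[
G_\lambda[f,z_1,z_2]=B_\lambda[f]
+\sum_j\epsilon_j\bigl((L_j-\lambda)z_j',z_j'\bigr)_j .
\]
Hence $\ind(\sigma G_\lambda)-J(\lambda)$ equals $N_2(\Lambda)$ if $\sigma=1$,
and $N_1(\Lambda)$ if $\sigma=-1$. By \eqref{semi}, $\ind(\sigma G_\lambda)$ is
constant between consecutive ITEs, and changes across an ITE by at most its
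multiplicity.
\end{proof}

If every $\lambda>0$ is an ITE, Theorems~\ref{T1} and~\ref{T2} are trivial. We
exclude that case in Sections~\ref{s:upper} and~\ref{s:second}. We define $J$ and
$n^-$ at non-regular points by right continuity. It then suffices to prove
inequalities between counting functions off a discrete set. With
$J_0=J(0+)=n^-(0+)\ge0$, Lemma~\ref{Lindex} gives
\begin{equation}\label{basic}
N_T(\lambda)\ge|J(\lambda)-J_0| .
\end{equation}

\section{The boundary index and the proof of Theorem \ref{T1}}\label{s:upper}

\begin{proposition}\label{Pupper}
We have $n^-(\lambda)=o(\lambda^{d/2})$. For a smooth medium,
$n^-(\lambda)=O(\lambda^{(d-1)/2})$.
\end{proposition}

Theorem~\ref{T1} follows at once from this proposition, \eqref{weyl}, \eqref{J}
and \eqref{basic}.

To prove the proposition, fix a closed subspace $X_0\subset X$ of finite
codimension on which $\sigma D[f]\ge c\|f\|_X^2$. Put
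\[
|f|_\lambda=\lambda^{-1/2}\|f\|_X\ \text{ in case (E)},\qquad
|f|_\lambda=\|f\|_X\ \text{ in case (I)}.
\]
Suppose that $f\in X_0$ satisfies, for $j=1,2$,
\begin{equation}\label{goal}
\|\lambda R_jP_jf\|_j\le\eps|f|_\lambda,\qquad
\text{and in case (E) also}\quad\|P_jf\|_j\le\eps|f|_\lambda .
\end{equation}
By \eqref{B}, $\sigma B_\lambda[f]\ge\lambda(c-C\eps)|f|_\lambda^2$. Fix
$\eps\in(0,1)$ with $C\eps<c$. Then $n^-(\lambda)$ is at most a constant plus the
codimension of any subspace on which \eqref{goal} holds. We construct such a
subspace for each $j$ separately.

\subsection{Measurable coefficients}

Write $g=P_jf$. Fix $\theta>0$ and $K>1$, and let $\Pi$ be the spectral
projection of $L_j$ on $[0,K\lambda]$. We claim that, on a subspace of
codimension $o(\lambda^{d/2})$,
\begin{equation}\label{claim}
\|\Pi g\|_j\le\theta\|g\|_j,\qquad
\text{and in case (E) also}\quad\|g\|_j\le\theta|f|_\lambda .
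\end{equation}

Let $0<r<1/2$, $\delta>0$ and
$U=\{x\in\Omega_j:\operatorname{dist}(x,\partial\Omega_j)<\delta\}$. The function
$g$ solves $\dv A_j\nabla g=0$. By Caccioppoli's inequality and Rellich's
theorem, restriction of such solutions from $L^2(\Omega_j)$ to
$L^2(\Omega_j\setminus U)$ is compact. So finitely many linear conditions,
independent of $\lambda$, ensure that
\[
\|g\|_{L^2(\Omega_j\setminus U)}\le r\|g\|_{L^2(\Omega_j)} .
\]

Tile $\R^d$ by cubes $Q$ of side $\ell=r\lambda^{-1/2}$. At most
$(|\overline U|+o(1))r^{-d}\lambda^{d/2}$ of them meet $U$. For each of these,
impose $\int_{Q\cap U}n_jg=0$. If $w\in\ran\Pi$ is extended by zero, then
$w\in H^1(\R^d)$ and $\|\nabla w\|_{L^2}\le C\sqrt{K\lambda}\,\|w\|_j$. In the
integral over $Q\cap U$ we may subtract from $w$ its mean over $Q$. Poincar\'e's
inequality then gives
\[
|(g,w)_j|\le Cr\|g\|_j\|w\|_j+C\ell\|g\|_j\|\nabla w\|_{L^2}
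\le Cr\sqrt K\,\|g\|_j\|w\|_j .
\]

In case (E), let $\tilde g\in H^1(\R^d)$ be the image of $g$ under a fixed
bounded extension operator. Impose also $\int_Q\tilde g=0$ on the same cubes.
Then $\|g\|_{L^2}\le r\|g\|_{L^2}+C\ell\|f\|_X$, so $\|g\|_j\le Cr|f|_\lambda$.

The constants $C$ do not depend on $r$, $\delta$ or $\lambda$. Fix $r$ so small
that \eqref{claim} holds. We have used at most
$(2r^{-d}|\overline U|+o(1))\lambda^{d/2}$ conditions. Since $|\overline U|\to0$
as $\delta\to0$, the claim follows.

Now take a small $\eta>0$, and put $\theta=\eta^2$ and $K=1+1/\eta$. Require in
addition that $g$ be orthogonal to the eigenfunctions of $L_j$ whose eigenvalues
$\mu$ satisfy $|\mu-\lambda|\le\eta\lambda$. By \eqref{weyl} this costs at most
$(C\eta+o(1))\lambda^{d/2}$ conditions. Then
\[
\|\lambda R_jg\|_j\le\eta^{-1}\|\Pi g\|_j+(K-1)^{-1}\|g\|_j\le2\eta\|g\|_j .
\]
So \eqref{goal} holds when $\eta$ is small, and
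$\limsup\lambda^{-d/2}n^-(\lambda)\le C\eta$. Letting $\eta\to0$ proves the first
assertion of Proposition~\ref{Pupper}.

\subsection{Smooth media}

We need the familiar fact that Neumann data of eigenfunctions are negligible in
the elliptic zone. We include a proof.

\begin{lemma}\label{Lmicro}
For a smooth medium there is $r_0\ge1$ with the following property. If
$0<h\le1$, $L_j\phi=\mu\phi$, $\|\phi\|_j=1$ and $h^2\mu\le1$, then for every $N$
\[
\bigl\|\mathbf 1_{[r_0^2,\infty)}(-h^2\Delta_\Gamma)\,
(\nu\cdot A_j\nabla\phi)\bigr\|_{H^{1/2}(\Gamma)}\le C_Nh^N .
\]
\end{lemma}

\begin{proof}
Use the collar coordinates
$[0,\delta)\times\Gamma\ni(y,x)\mapsto x-yA_j(x)\nu(x)$, with the product metric
and measure. At $y=0$ we have $\partial_y\phi=-\nu\cdot A_j\nabla\phi$. The
equation becomes $\cP\phi=0$, where
\[
\cP=-h^2\dv\tilde A\nabla-h^2\mu\tilde n
\]
with smooth positive coefficients. Put
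$\|w\|_{H^1_h}^2=\|w\|^2+\|h\nabla w\|^2$, and let $H_h^{-1}$ be the dual of
$H_0^1$ with this norm. Note that $\|\phi\|_{H^1_h}\le C$.

Suppose that $w\in H_0^1$ of the collar lies in the spectral subspace
$-h^2\Delta_\Gamma\ge r^2$. Then $\|h\nabla w\|\ge r\|w\|$. Hence, for a fixed
large $r$,
\begin{equation}\label{coer}
\|w\|_{H^1_h}^2\le C\langle\cP w,w\rangle .
\end{equation}

Call $Z=\psi(y)\chi(-h^2\Delta_\Gamma)$ \emph{admissible} if
$\psi\in C_c^\infty([0,\delta))$, and $\chi$ is smooth, supported in
$(r^2,\infty)$, and equal to $1$ near $+\infty$. Given an admissible $Z$, choose
an admissible $Z_1$ with $\psi_1=1$ near $\supp\psi$ and $\chi_1=1$ near
$\supp\chi$.

We use the semiclassical functional calculus on the closed manifold $\Gamma$
\cite[Ch.~14]{Z}. For $\chi$ as above, $(1-\chi)(-h^2\Delta_\Gamma)$ is a
semiclassical pseudodifferential operator of order $-\infty$. Also, a product
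containing two such spectral cutoffs with disjoint supports, separated by a
semiclassical differential operator, is $O(h^\infty)$.

The operator $\cP$ is a finite sum of terms $\mathcal D a\mathcal D'$. Here $a$
is smooth uniformly in $h$ and $\mu$, and each of $\mathcal D,\mathcal D'$ is
$1$, $h\partial_y$, or $h$ times a vector field on $\Gamma$. The commutator of
$Z$ with each factor is $O(h)$ on $L^2$. Consequently, as operators
$H^1_h\to H_h^{-1}$,
\[
[\cP,Z]=O(h),\qquad
[\cP,Z](1-Z_1)=-Z\cP\psi_1(1-\chi_1)(-h^2\Delta_\Gamma)=O(h^\infty).
\]
Since $\cP Z\phi=[\cP,Z]\phi$, inequality \eqref{coer} gives
\[
\|Z\phi\|_{H^1_h}\le Ch\|Z_1\phi\|_{H_h^1}+O(h^\infty).
\]
By induction, $\|Z\phi\|_{H^1_h}=O(h^\infty)$ for every admissible $Z$.

Elliptic regularity gives $\|\phi\|_{H^4}\le Ch^{-4}$, and $Z$ is uniformly
bounded on $H^4$. By interpolation, $\|Z\phi\|_{H^2}=O(h^\infty)$. Now take
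$\psi=1$ near $0$, $r_0=2r$, and $\chi=1$ on $[r_0^2,\infty)$. The trace theorem
applied to $\partial_yZ\phi$ finishes the proof.
\end{proof}

For a smooth medium, $\|P_jf\|_j\le C\|f\|_{H^{-1/2}(\Gamma)}$. In case (I),
harmonic extension identifies $H^{-1/2}(\Gamma)$ with $X$, with equivalent norms
\cite[Ch.~2]{LM}.

Fix a large $K$ and put $h=(K\lambda)^{-1/2}$. Impose two conditions on $f$:
\begin{itemize}
\item $f$ lies in the spectral subspace $-h^2\Delta_\Gamma\ge r_0^2$;
\item $P_jf$ is orthogonal to the eigenfunctions of $L_j$ with
$|\mu-\lambda|\le1$.
\end{itemize}
By Weyl's law on $\Gamma$ and by \eqref{weyl}, the codimension is
$O(\lambda^{(d-1)/2})$.

For a normalized eigenfunction $\phi$ with $\mu\le K\lambda$, Green's formula and
Lemma~\ref{Lmicro} give
\[
|(P_jf,\phi)_j|=\mu^{-1}|\langle f,\nu\cdot A_j\nabla\phi\rangle_\Gamma|
\le C_Nh^N\|f\|_{H^{-1/2}} .
\]
Splitting the spectrum at $K\lambda$, we obtain
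\[
\|\lambda R_jP_jf\|_j\le
\Bigl(C_N\lambda N_j(K\lambda)^{1/2}h^N+\frac C{K-1}\Bigr)\|f\|_{H^{-1/2}} .
\]
In case (I), $\|f\|_{H^{-1/2}}\le C|f|_\lambda$. In case (E),
$\|f\|_{H^{-1/2}}\le Ch\|f\|_{H^{1/2}}=CK^{-1/2}|f|_\lambda$. So \eqref{goal}
holds for a fixed large $K$ and all large $\lambda$. This completes the proofs of
Proposition~\ref{Pupper} and Theorem~\ref{T1}.\qed

\section{The second term and the proof of Theorem \ref{T2}}\label{s:second}

For $0\le\beta\in L^\infty(\Gamma)$, let $N_j^\beta$ be the counting function of
the Robin form $a_j[u]+\int_\Gamma\beta u^2$ on $\cH_j$, relative to
$(\cdot,\cdot)_j$. Write $N_j^\infty=N_j$. Together with \eqref{basic}, the next
lemma extends the main inequality of \cite{LV12} to all these boundary
conditions, with a constant independent of $\beta$.

\begin{lemma}\label{Lrobin}
For every such $\beta$, and for $\beta=\infty$, we have
$J\ge\sigma(N_1^\beta-N_2^\beta)$.
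\end{lemma}

\begin{proof}
For $\beta=\infty$ this is $n^-\ge0$. Otherwise, write $\beta$ also for the
boundary form. The decomposition
\[
\cH_j=H^1_0(\Omega_j)\oplus\{u_j(f):f\in H^{1/2}(\Gamma)\}
\]
is orthogonal for $q_j+\beta$. Hence $N_j^\beta=N_j+\ind(F_j+\beta)$ off a
discrete set of $\lambda$. By subadditivity of the index,
\[
\sigma\bigl(\ind(F_1+\beta)-\ind(F_2+\beta)\bigr)
\le\ind\bigl(\sigma(F_1-F_2)\bigr)\le n^- .\qedhere
\]
\end{proof}

\begin{proposition}\label{Psecond}
Under the hypotheses of Theorem~\ref{T2}, put
$\mathcal R(\lambda)=J(\lambda)-\sigma c_d\gamma\lambda^{d/2}$. There are $c>0$
and $K>1$ such that, for all large $\Lambda$, some
$\lambda\in[\Lambda,K\Lambda]$ satisfies
$\mathcal R(\lambda)\ge c\lambda^{(d-1)/2}$.
\end{proposition}

\begin{proof}
Write $\widehat F(t)=t\int_0^\infty e^{-t\lambda}F(\lambda)\,d\lambda$. Then
$\Theta_j^\beta=\widehat{N_j^\beta}$ is a heat trace, and the transform of
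$c_d\lambda^{d/2}$ is $(4\pi t)^{-d/2}$. By Lemma~\ref{Lrobin},
\begin{equation}\label{heatineq}
\widehat{\mathcal R}(t)\ge
\sigma\bigl(\Theta_1^\beta(t)-\Theta_2^\beta(t)-\gamma(4\pi t)^{-d/2}\bigr).
\end{equation}
This holds for all $t$ and $\beta$, so $\beta$ may depend on $t$. Steps 1--3 show
that
\begin{equation}\label{heatgoal}
\widehat{\mathcal R}(t)\ge c\,t^{-(d-1)/2}\qquad\text{for small }t>0 .
\end{equation}

\emph{Step 1: Dirichlet and Neumann conditions.}
The operator $L_j$ is of Laplace type for the metric $n_jA_j^{-1}$. Let $S_j$ be
the area of $\Gamma$ in this metric. Let $S_2'$ be the area of $\partial\cV$ in
the second metric, and put $S_1'=0$. The two-term heat expansion \cite{MS,BG} is
\[
\Theta_j^\beta(t)=(4\pi t)^{-d/2}V_j
+\tfrac14(4\pi t)^{-(d-1)/2}\bigl(\pm S_j-S_j'+o(1)\bigr),
\]
with $+$ for $\beta=0$ and $-$ for $\beta=\infty$. The better of these two choices
proves \eqref{heatgoal} whenever $|S_1-S_2|+\sigma S_2'>0$. Under our hypotheses,
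the only remaining case is $\cV=\emptyset$ and $S_1=S_2$.

\emph{Step 2: a consequence of ellipticity.}
Assume this remaining case. On $\Gamma$ put
\[
a=A\nu\cdot\nu,\qquad
\rho=\frac{n^{(d-1)/2}a^{1/2}}{\sqrt{\det A}},\qquad
\kappa=\frac{n^{d/2-1}}{\sqrt{\det A}},\qquad
\zeta=a^{d-2}\det A .
\]
Then $S_2=\int_\Gamma\rho\,dS$, so $\int_\Gamma(\rho-1)\,dS=0$. This is
impossible in case (I), where $\sigma(\rho-1)>0$. So we are in case (E).

By the Schur determinant formula, $\zeta$ is the determinant of the quadratic form
\eqref{symbol} on the tangent space. Ellipticity therefore gives
$\sigma(1-\zeta)>0$ everywhere. A direct computation gives
\[
\kappa^{d-1}=\rho^{d-2}\zeta^{-1/2}.
\]
At some point of $\Gamma$ we have $\sigma(\rho-1)\ge0$, and at that point
$\sigma(\kappa-1)>0$. Choose a smooth function $0\le\varphi\le1$ on $\Gamma$ with
\[
I_\varphi:=\sigma\int_\Gamma\varphi\,(\kappa-1)\,dS>0 .
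\]

\emph{Step 3: a Robin coefficient of size $t^{-1/2}$.}
Let $e_j^\beta(t,x,y)$ be the Robin heat kernel with respect to $n_jdx$. Put
$\kappa_1=1$ and $\kappa_2=\kappa$. We use the standard domination and Gaussian
bounds \cite{O}, and the leading boundary asymptotics of the Neumann kernel
\cite{MS}:
\begin{gather*}
0\le e_j^\beta(t,x,y)\le e_j^0(t,x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t}
\qquad(0<t\le1),\\
e_j^0(t,x,x)=(4\pi t)^{-d/2}\bigl(2\kappa_j(x)+o(1)\bigr)
\qquad(x\in\Gamma,\ t\to0).
\end{gather*}
The Gaussian bound gives $\int_\Gamma e_j^0(\tau,x,y)\,dS_y\le C\tau^{-1/2}$. By
Duhamel's formula, splitting the time integral at $t/2$,
\begin{align*}
0\le(e_j^0-e_j^\beta)(t,x,x)
&=\int_0^t\!\!\int_\Gamma e_j^0(t-\tau,x,y)\beta(y)e_j^\beta(\tau,y,x)\,dS_y\,d\tau\\
&\le C\|\beta\|_\infty t^{(1-d)/2}.
\end{align*}
Differentiating the trace in the coupling constant gives
\[
\Theta_j^\beta(t)-\Theta_j^0(t)
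=-t\int_0^1\!\!\int_\Gamma\beta(x)\,e_j^{\theta\beta}(t,x,x)\,dS\,d\theta .
\]
Take $\beta=st^{-1/2}\varphi$ with $0<s\le1$. The last two formulas yield
\[
\Theta_j^\beta(t)-\Theta_j^0(t)=t^{-(d-1)/2}
\Bigl(-2s(4\pi)^{-d/2}\int_\Gamma\varphi\kappa_j\,dS+O(s^2)+o(1)\Bigr),
\]
where $O(s^2)$ is uniform in $t\le1$. Since $S_1=S_2$ and $S_2'=0$, inequality
\eqref{heatineq} becomes
\[
\widehat{\mathcal R}(t)\ge
t^{-(d-1)/2}\bigl(2s(4\pi)^{-d/2}I_\varphi-Cs^2-o(1)\bigr).
\]
Fixing a small $s$ proves \eqref{heatgoal}.

\emph{Step 4: from the average to a point.}
By Proposition~\ref{Pupper} and \eqref{weyl},
$|\mathcal R(\lambda)|\le C(1+\lambda)^{(d-1)/2}$. So, for a fixed small $\eta$,
the ranges $\lambda<\eta/t$ and $\lambda>1/(\eta t)$ contribute at most
$\frac c2t^{-(d-1)/2}$ to $\widehat{\mathcal R}(t)$. The measure
$te^{-t\lambda}d\lambda$ has mass one. Hence some
$\lambda\in[\eta/t,1/(\eta t)]$ has
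$\mathcal R(\lambda)\ge\frac c2t^{-(d-1)/2}$. Take $t=\eta/\Lambda$ and
$K=\eta^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
If $\gamma\ne0$, use Theorem~\ref{T1}. If $\gamma=0$, then $J=\mathcal R$. By
\eqref{basic} and Proposition~\ref{Psecond},
$N_T(K\Lambda)\ge c\Lambda^{(d-1)/2}-J_0$ for all large $\Lambda$.
\end{proof}

\section{Monotone media}\label{s:mono}

A monotone medium satisfies (E) if $M\ge cI$, and (I) if $M=0$. We prove an exact
formula.

\begin{proposition}\label{Pexact}
For a monotone medium the positive ITEs are discrete, and for all $\lambda>0$
\[
N_T(\lambda)=-J(\lambda)=|N_1(\lambda)-N_2(\lambda)|-n^-(\lambda).
\]
\end{proposition}

For a monotone medium, $-\sigma\gamma=|\gamma|$. So Theorem~\ref{T3} follows from
this formula, \eqref{weyl}, and Propositions~\ref{Pupper} and~\ref{Psecond}.

\begin{proof}
Relabel the media by $(+,-)=(1,2)$ if $\sigma=1$, and by $(+,-)=(2,1)$ if
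$\sigma=-1$. Then $J=N_+-N_-+n^-$, and $q_+-q_-$ is the form
\[
\fc_\lambda(y,y')=\int_\Omega\bigl(M\nabla y\cdot\nabla y'+\lambda m\,yy'\bigr).
\]
In case (E), let $Y=H^1(\Omega)$ and $W=H_0^1(\Omega)$. In case (I), let
$Y=L^2(\Omega)$ and $W=H^2_0(\Omega)$, and read $q_\pm(w,y)$ as
$-\int(\Delta w+\lambda n_\pm w)y$ for $w\in W$, $y\in Y$. In both cases
$\fc=\fc_\lambda$ is an equivalent inner product on $Y$.

Define $T:W\to Y$ by $\fc(Tw,y)=q_+(w,y)$ for all $y\in Y$. Put
\begin{equation}\label{t}
\ft_\lambda[w]=\fc[Tw]-q_+[w]
=\max_{y\in Y}\bigl\{2q_+(w,y)-\fc[y]\bigr\}-q_+[w].
\end{equation}

\emph{Step 1: the kernel of $\ft_\lambda$.}
Taking $y=w$ in \eqref{t} gives $\ft_\lambda[w]\ge q_-[w]$. So $\ft_\lambda$ is
positive definite for small $\lambda$, and it is essentially positive in case
(E). In case (I), essential positivity follows from
\[
\ft_\lambda[w]=\int(\lambda m)^{-1}(\Delta w+\lambda n_+w)^2-q_+[w].
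\]

Let $u_\pm\in Y$ with $w=u_--u_+\in W$. In case (E), the identity $u_-=Tw$ means
that $q_+(u_+,y)=q_-(u_-,y)$ for all $y\in H^1$. In case (I), it means that
$(\Delta+\lambda n_+)u_+=(\Delta+\lambda n_-)u_-$. When it holds,
$\ft_\lambda(w,w')=q_+(w',u_+)$ for all $w'\in W$. So $w\in\ker\ft_\lambda$
exactly when $u_+$ solves its own equation. Together these conditions define an
eigenpair. Hence $\dim\ker\ft_\lambda$ is the multiplicity of $\lambda$ as an
ITE. In particular, small $\lambda>0$ are not ITEs, and Lemma~\ref{Lindex} gives
discreteness.

\emph{Step 2: $N_T(\lambda)\le\ind\ft_\lambda$ for regular $\lambda$.}
We have
\begin{equation}\label{t1}
\ft_\lambda[w]=\max_{y\in Y}\bigl\{2q_1(w,y)-\fc_\lambda[y]\bigr\}-\sigma q_1[w].
\end{equation}
For $\sigma=1$ this is \eqref{t}. For $\sigma=-1$, substitute $q_+=q_1+\fc$ in
\eqref{t} and replace $y$ by $y+w$.

Let $0<\lambda<\lambda'$ and $s=\sqrt{\lambda/\lambda'}$. For $w\in W$, put
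$w_s(x)=w(x/s)$ on $s\Omega$ and $w_s=0$ elsewhere. Then $w_s\in W$. For
$y\in Y$, put $y^s(x)=y(sx)$ on $\Omega$. A change of variables gives
\[
q_{1,\lambda'}(w_s,y)=s^{d-2}q_{1,\lambda}(w,y^s).
\]
Dropping the integral over $\Omega\setminus s\Omega$ and using monotonicity, we
also get
\[
\fc_{\lambda'}[y]\ge s^{d-2}\int_\Omega
\bigl(M(sx)\nabla y^s\cdot\nabla y^s+\lambda m(sx)(y^s)^2\bigr)
\ge s^{d-2}\fc_\lambda[y^s].
\]
By \eqref{t1},
\[
\ft_{\lambda'}[w_s]\le s^{d-2}\,\ft_\lambda[w].
\]

Thus $\ind\ft_\lambda$ is nondecreasing. Moreover, $\ft_{\lambda'}\le0$ on a
subspace of dimension $\ind\ft_\lambda+\dim\ker\ft_\lambda$. If $\lambda'$ is not
an ITE, then $\ft_{\lambda'}$ has trivial kernel. That subspace then projects
injectively into the negative spectral subspace of $\ft_{\lambda'}$, so
\[
\ind\ft_{\lambda'}\ge\ind\ft_\lambda+\dim\ker\ft_\lambda .
\]
Applying this at each ITE in turn proves Step 2.

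\emph{Step 3: $\ind\ft_\lambda\le-J(\lambda)$ for regular $\lambda$.}
On $Y\times H^1_0(\Omega)$ consider
\[
\Phi[(y,z)]=\fc[y-z]+q_-[z]=\fc[y]-2\fc(y,z)+q_+[z].
\]
The first expression shows that $\ind\Phi=N_-(\lambda)$. Consider the three
linear maps
\[
H^1_0\ni z\mapsto(0,z),\qquad W\ni w\mapsto(Tw,w),\qquad
X\ni f\mapsto U_f=(u_-,\,u_--u_+),
\]
where $u_\pm=u_\pm(f)$. We show that their ranges are mutually $\Phi$-orthogonal,
and that they pull $\Phi$ back to $q_+$, $\ft_\lambda$ and $\sigma B_\lambda$
respectively.

The second expression for $\Phi$ and the definition of $T$ give
\[
\Phi[(0,z)]=q_+[z],\qquad \Phi\bigl((Tw,w),(0,z)\bigr)=0,\qquad
\Phi[(Tw,w)]=\ft_\lambda[w].
\]
The equations for $u_\pm$ give $q_-(u_--u_+,z)=\fc(u_+,z)$, first for
$z\in C_c^\infty(\Omega)$ and then by density for $z\in H_0^1$. So the first
expression for $\Phi$ yields
\[
\Phi\bigl(U_f,(y,z)\bigr)=\fc(u_+,y).
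\]
This vanishes on $(0,z)$. On $(Tw,w)$ it equals $q_+(w,u_+)=0$. It also gives
$\Phi[U_f]=\fc(u_+,u_-)$.

In case (E),
\[
\fc(u_+,u_-)=q_+(u_+,u_-)-q_-(u_+,u_-)=q_+[u_+]-q_-[u_-]=\sigma B_\lambda[f].
\]
In case (I), write $u_j=f+w_j$. Then
$\lambda(u_1,w_2)_1=\int\nabla w_1\cdot\nabla w_2=\lambda(w_1,u_2)_2$, and so
\[
\fc(u_+,u_-)=\sigma\lambda\bigl((u_1,u_2)_2-(u_1,u_2)_1\bigr)
=\sigma\lambda\bigl((f,u_2)_2-(u_1,f)_1\bigr)=\sigma B_\lambda[f].
\]

A sum of mutually orthogonal negative definite subspaces is direct and negative
definite. Therefore $N_-\ge N_++\ind\ft_\lambda+n^-$, which proves Step 3.

\emph{Step 4: conclusion.}
Step 3 gives $J_0\le0$, so $J_0=0$. By Steps 2 and 3 and \eqref{basic},
\[
N_T\le\ind\ft_\lambda\le-J\le N_T
\]
at regular points. Equality follows everywhere by right continuity. Finally,
$N_-\ge N_+$, so $-J=|N_1-N_2|-n^-$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C4}]
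We compare the density of all ITEs with that of the real ones, as has been done
for radial media (see \cite[\S2.1]{CV}). Let
$\mathcal A(u,v)=(-\Delta u,-n^{-1}\Delta v)$ act on pairs with
$u,v,\Delta u,\Delta v\in L^2(\Omega)$ and equal Cauchy data. Petkov and Vodev
\cite[Th.~1.1]{PV} prove the following for a smooth isotropic medium with
$n\ne1$ on $\Gamma$. The number of eigenvalues of $\mathcal A$ in
$0<|z|\le\lambda$, counted by the rank of the Riesz projection, is
\begin{equation}\label{all}
c_d(V_1+V_2)\lambda^{d/2}+O_\eps(\lambda^{d/2-1/4+\eps}).
\end{equation}

Consider a real eigenpair at a real $\lambda\ne0$. Then $w=u_--u_+\in H_0^2$
satisfies $(\Delta+\lambda n_+)w=-\lambda mu_-$. Multiplying by $u_+=u_--w$ and
integrating gives $q_+[w]=\lambda\int mu_-^2$. For $\lambda<0$ this forces
$w=u_-=0$, so there are no negative ITEs. Also, $w$ solves the elliptic Dirichlet
problem $(\Delta+\lambda n_-)m^{-1}(\Delta+\lambda n_+)w=0$. Hence $w$ and
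$u_\pm$ are smooth on $\overline\Omega$.

Now let $\lambda>0$ and write $(u,v)=(u_1,u_2)$. Rellich's identity is
\[
\dv\bigl(2(x\cdot\nabla v)\nabla v-|\nabla v|^2x+(d-2)v\nabla v+\lambda nv^2x\bigr)
=\lambda(2n+x\cdot\nabla n)v^2 .
\]
Subtract the same identity for $u$, with $n$ replaced by $1$, and integrate.
Since $u=v$ and $\nabla u=\nabla v$ on $\Gamma$, we obtain
\begin{equation}\label{rellich}
2\sigma\int_\Omega(nv^2-u^2)=\int_\Gamma m\,(x\cdot\nu)\,u^2
+\int_\Omega(-x\cdot\nabla m)\,v^2 .
\end{equation}
Both terms on the right are nonnegative.

Suppose that $\lambda$ is not semisimple. Then some nonzero real eigenpair has
the form $(u,v)=(\mathcal A-\lambda)(u',v')$. Both pairs have matching Cauchy
data, and $u,v$ are smooth, so Green's formula gives $\int(u^2-nv^2)=0$. By
\eqref{rellich}, $u=v=0$ on $\Gamma$ and $(x\cdot\nabla n)v=0$ in $\Omega$.

If $n$ is not constant, then $x\cdot\nabla n\neq0$ on some open set. Unique
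continuation gives $v=0$. Then $u$ has zero Cauchy data, so $u=0$, a
contradiction. If $n$ is constant, then neither $u$ nor $v$ vanishes identically,
since otherwise the other would have zero Cauchy data. So $\lambda$ and
$n\lambda$ are both eigenvalues of $L_1$, which was excluded.

Thus all positive ITEs are semisimple. Subtract the formula of Theorem~\ref{T3}
from \eqref{all}, and use $V_1+V_2-|\gamma|=2\min(V_1,V_2)$.
\end{proof}

\section{The isotropic case with an obstacle}\label{s:obst}

The paper \cite{LV14} also allows $A=I$ with $\cV\ne\emptyset$, where
$\sigma(n-1)\ge c$ near $\Gamma$. Theorems~\ref{T1} and~\ref{T2} hold in this
case too. Accumulation of ITEs at $0$ is now not excluded. So, as in \cite{LV14},
we count ITEs in $(\alpha,\lambda]$ for a fixed $\alpha>0$, and put
$J_0=J(\alpha)$.

Extend functions on $\Omega_2$ by zero, and fix $\chi\in C_c^\infty(\Omega)$ with
$\chi=1$ near $\cV$. An eigenpair consists of solutions $u_j\in L^2(\Omega_j)$
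such that $w=u_1-u_2\in H_0^1(\Omega)$ and $(1-\chi)w\in H^2_0(\Omega)$.

Keep $X$ and $P_1$ as in case (I). Let $Sf\in H_0^1(\Omega)$ be equal to $f$ on
$\cV$ and harmonic in $\Omega_2$. Put
\[
P_2f=f-Sf,\qquad b[f]=-\int_\Omega|\nabla Sf|^2 .
\]

We check \eqref{pair}. Take solutions $u_j$ with $w\in H_0^1$, and put
$w_j=\lambda L_j^{-1}u_j$ and $f=u_1-w_1$. Then $w-w_1+w_2$ has the defining
properties of $Sf$, so $u_j=P_jf+w_j$. Conversely, every pair of this form has
$w=w_1-w_2+Sf\in H_0^1$. For $g\in X$ we have $\int\nabla w_2\cdot\nabla Sg=0$,
and therefore
\[
\lambda(u_1,g)_1-\lambda(u_2,P_2g)_2-b(f,g)
=\int_\Omega\nabla w\cdot\nabla Sg-\int_{\Omega_2}\Delta w\,(g-Sg).
\]
On the right, split $w=\chi w+(1-\chi)w$ and integrate by parts. The first part
contributes $\int\nabla(\chi w)\cdot\nabla g=0$. The second contributes
$-\int g\,\Delta((1-\chi)w)$. This vanishes for all $g\in X$ exactly when
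$(1-\chi)w\in H_0^2$. So \eqref{pair} again describes the eigenpairs.

The operator $S:X\to H_0^1$ is compact. Hence $b$ is compact and $\sigma D$ is
still essentially positive. On $H^{1/2}(\Gamma)$ we still have
$b[f]=a_1[P_1f]-a_2[P_2f]$, so $B_\lambda=F_1-F_2$ there.
Sections~\ref{s:index}--\ref{s:second} now apply on $(\alpha,\infty)$, with two
small changes.
\begin{itemize}
\item In the estimate after \eqref{goal}, the extra term $b[f]=O(\|f\|_X^2)$ is
absorbed when $\lambda$ is large.
\item In \eqref{heatineq}, set $J=0$ on $(0,\alpha)$. This costs $O(t)$ uniformly
in $\beta$, because $N_j^\beta\le N_j^0$.
\end{itemize}

\end{document}
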